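\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SM}{\mathbf{SM}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title[The possible structures of the set of spreading models]{On the possible structures of the set of higher order spreading models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which partially ordered sets occur as the set $\SM_\xi^w(X)$ of the weakly null spreading models of order $\xi$ of a Banach space $X$. For every countable $\xi$, including the classical case $\xi=1$, they are exactly the sets of growth rates of the vectors of a Banach lattice along a sequence of continuous lattice seminorms. We deduce that if $\SM_\xi^w(X)$ contains one infinite increasing sequence, then it contains a copy of $\SM_\zeta^w(Y)$ for every $Y$ and every $\zeta$. Finally, we classify the structures without infinite increasing sequences and, up to one additional element, those among them that occur in separable uniformly convex spaces. The faces of any finite dimensional convex body provide an example.
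\end{abstract}
\maketitle

\section{Introduction}

Spreading models go back to A. Brunel and L. Sucheston \cite{BS}. Later S. A. Argyros, V. Kanellopoulos and K. Tyros \cite{AKT} made them the first level of a hierarchy indexed by the countable ordinals. Let $\SM_\xi^w(X)$ be the set of the weakly null spreading models of order $\xi$ of a Banach space $X$, taken up to equivalence and ordered by domination. For $\xi=1$ this is the set usually denoted by $SP_w(X)$. The question of which partially ordered sets arise in this way has been studied since \cite{AOST}, with the following results.

(i) $SP_w(X)$ is an upper semi-lattice in which every countable set is bounded above \cite{AOST}.

(ii) If $SP_w(X)$ has an infinite increasing sequence, then it has one of length $\omega_1$ \cite{Sa}.

(iii) If $X^*$ is separable and $SP_w(X)$ is uncountable, then $SP_w(X)$ has an antichain of size the continuum \cite{Do}.

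(iv) Every countable semi-lattice without infinite increasing sequences is isomorphic to some $SP_w(X)$. This was proved by D. H. Leung and W.-K. Tang \cite{LT}, after the case of lattices with a least element had been treated in \cite{DOS}.

B. Sar\i\ and K. Tyros \cite{ST} extended (i)--(iii) to all orders. Statements (i), (ii) and (iv) settle the question for countable sets. We settle it without any restriction on the cardinality, and for every order.

Let $V$ be a Banach lattice and $p=(p_n)_n$ a sequence of continuous lattice seminorms on $V$. For non-zero $v,w\in V$ write $v\preccurlyeq w$ if $p_n(v)\le Cp_n(w)$ for some $C$ and all $n$. We denote the resulting partially ordered set of equivalence classes by $\PP(V,p)$ and call it a \emph{set of growth rates}. We prove the following.

(A) For every $\xi$, the sets $\SM_\xi^w(X)$ are, up to isomorphism, exactly the sets of growth rates. In particular, the class of possible structures does not depend on $\xi$.

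(B) If $\SM_\xi^w(X)$ has an infinite increasing sequence, then it contains $\SM_\zeta^w(Y)$ as a sub-semi-lattice, for every Banach space $Y$ and every $\zeta$. It then also contains $\mathcal P(\nn)/\mathrm{fin}$, so (ii) is a special case.

(C) A semi-lattice $P$ without infinite increasing sequences occurs if and only if it can be presented by a subset of $[0,1]^\nn$ with a uniform domination property. The presentation can be chosen analytic if and only if $P$, with a new greatest element added, occurs in a separable uniformly convex space.

For example, the non-empty faces of any finite dimensional convex body form the set of spreading models of a separable space. The disc gives continuum many incomparable spreading models and a single further one above them. So the antichain in (iii) need not be accompanied by any infinite chain.

The space in (A) is in general non-separable. For separable spaces with an infinite increasing sequence we obtain (B) and a large class of examples, but not a list of all isomorphism types. Nor do we decide whether the additional element in the reflexive results can always be removed.

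Section \ref{s:prel} contains the background and a calculus of iterated limits. The two directions of (A) are proved in Sections \ref{s:rep} and \ref{s:real}, while Sections \ref{s:univ} and \ref{s:tame} contain (B) and (C). The main results are Theorems \ref{main}, \ref{separable}, \ref{universal} and \ref{tame}.

Several ideas are borrowed. The interlaced sums of Section \ref{s:rep} are those of \cite{AOST,ST}; what we add is that they can be chosen coherently for all spreading models at once. In Section \ref{s:real} we follow \cite{DOS,LT} in using submultiplicative norms, in using $\ell_1$-sums to exclude unwanted weakly null sequences, and in convexifying at the price of one more element. The iterated limits are a form of the ultrafilter approach to Ramsey theory \cite{Lo}.

\section{The spreading models of order $\xi$ as iterated limits}\label{s:prel}

Scalars are real and $\nn=\{1,2,\dots\}$. By $[L]^\infty$ we denote the set of infinite subsets of $L$. If $M\subseteq\nn$, then $M(j)$ is its $j$-th element, $M|j=\{M(1),\dots,M(j)\}$ and $M(A)=\{M(j):j\in A\}$. For $1\le i\le l$ we set
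\[A_{i,l}=\{i,\ l+i,\ 2l+i,\dots\}.\]
For non-negative functions $f,g$ on the same set, $f\preccurlyeq g$ means that $f\le Cg$ for some $C$, and $f\sim g$ means that $f\preccurlyeq g\preccurlyeq f$. A set $\A$ of such functions gives a partially ordered set $\PP(\A)=\A/_\sim$. Partially ordered sets are assumed non-empty, and ``increasing'' means strictly increasing. By $P^\top$ we denote $P$ with a new greatest element added.

A family $\widehat\ff$ of finite subsets of $\nn$ is \emph{regular} if it is compact in $\{0,1\}^\nn$, closed under taking subsets, and \emph{spreading}, that is, closed under moving elements to the right. The set $\ff$ of its maximal members is called \emph{regular thin}, and its \emph{order} is the rank of the tree $\widehat\ff$. We write $\ff\res L=\{s\in\ff:s\subseteq L\}$. A tuple $(s_i)_{i=1}^l$ of finite sets is \emph{plegma} if $s_i(k)<s_j(k)$ for $i<j$ and $s_i(k)<s_j(k+1)$ for all $i,j$, whenever these elements exist.

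\begin{defn}
Let $\ff$ be regular thin of order $\xi\ge1$ and let $(x_s)_{s\in\ff\res L}$ be a bounded family in $X$. It \emph{generates} a seminorm $E$ on $c_{00}$ if, for every $b\in\rr^l$, the numbers $\|\sum_ib_ix_{s_i}\|$ tend to $E(b)$ as $(s_i)_{i=1}^l$ runs over the plegma tuples in $\ff\res L$ and $\min s_1\to\infty$. It is \emph{weakly null} if $x_s\to0$ weakly as $\min s\to\infty$. It is \emph{subordinated} if it extends to a weakly continuous map on $\widehat\ff\res L$.

We denote by $SM_\xi^w(X)$ the set of non-zero seminorms generated by subordinated weakly null families of order $\xi$, and we set $\SM_\xi^w(X)=\PP(SM_\xi^w(X))$.
\end{defn}

We discard the zero seminorm, as is customary for $SP_w(X)$. A subordinated family has relatively weakly compact range. We will use three known facts.

\begin{enumerate}
\item[(F1)] Every infinite set has an infinite subset $L$ in which $\ff$ is \emph{very large}: every member of $[L]^\infty$ has an initial segment in $\ff$ \cite[Section 2]{AKT}.
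\item[(F2)] A bounded family $(x_s)_{s\in\ff\res L}$ generates a seminorm on some infinite subset of $L$. If its range is relatively weakly compact, it is moreover subordinated on some infinite subset \cite[Theorem 4.5, Proposition 6.16]{AKT}.
\item[(F3)] If $\ff$ is any regular thin family of order at least $\xi$, then every member of $SM_\xi^w(X)$ is generated by a subordinated weakly null family indexed by some $\ff\res L$ \cite[Section 3]{ST}.
\end{enumerate}
By (F2), $\SM_\xi^w(X)$ does not change under an equivalent renorming. By (F3), $SM_1^w(X)\subseteq SM_\xi^w(X)$.

Fix a free ultrafilter $\mathcal U$ on $\nn$. A map $f$ on $[\nn]^\infty$ is \emph{locally constant} if every $M$ has an initial segment $t$ such that $f$ is constant on the sets beginning with $t$. If such a map takes its values in a compact Hausdorff space, then there is a unique map $\bar f$ on the finite subsets of $\nn$ such that, for all $t$ and $M$,
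\begin{equation}\label{rec}
\bar f(t)=\lim_{n\to\mathcal U}\bar f(t\cup\{n\})\qquad\text{and}\qquad \bar f(M|j)=f(M)\ \text{ for all large }j.
\end{equation}
Indeed, the sets $t$ above which $f$ is not constant form a well-founded tree, and $\bar f$ is defined on it by recursion. If two solutions differ at $t$, then they differ at some $t\cup\{n\}$ with $n>\max t$. Repeating this step gives a set $M$ that violates the second condition. We put $\Lim f=\bar f(\emptyset)$. For an infinite set $A$ we put $f^A(M)=f(M(A))$.

\begin{lem}\label{lim}
For locally constant maps with values in compact Hausdorff spaces the following hold.
\begin{enumerate}
\item[(a)] $\Lim$ commutes with continuous functions of finitely many arguments. For every $n$, $\Lim f$ lies in the closure of $\{f(M):\min M\ge n\}$.
\item[(b)] $\Lim f^A=\Lim f$.
\item[(c)] If $A\cap B=\emptyset$ and $\beta$ is a bounded, separately continuous real function, then $\Lim\beta(f^A,g^B)=\beta(\Lim f,\Lim g)$.
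\item[(d)] Given real valued $f_1,f_2,\dots$, there is an infinite $L$ such that, for every $j$, $f_j(M)\to\Lim f_j$ as $\min M\to\infty$ with $M\in[L]^\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part of (a) follows from uniqueness, and the second from the argument that proved uniqueness.

The map $t\mapsto\bar f(\{t(j):j\in A,\ j\le|t|\})$ satisfies \eqref{rec} for $f^A$, which gives (b). It also shows that $\overline{f^A}(t\cup\{n\})=\overline{f^A}(t)$ when $n>\max t$ and $|t|+1\notin A$. So in the map $t\mapsto\beta(\overline{f^A}(t),\overline{g^B}(t))$ at most one argument moves at each step. Hence this map satisfies \eqref{rec} for $\beta(f^A,g^B)$, and (c) follows.

For (d), choose $L(1)<L(2)<\cdots$ so that $|\bar f_j(t\cup\{L(m)\})-\bar f_j(t)|\le2^{-m}$ for all $j\le m$ and $t\subseteq L|(m-1)$. If $M\subseteq L$ and $\min M=L(m)$ with $m\ge j$, then $|f_j(M)-\Lim f_j|\le2^{1-m}$.
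\end{proof}

Let $x:[\nn]^\infty\to X$ be bounded and locally constant. For $b\in\rr^l$ we write $x^{(i)}=x^{A_{i,l}}$ and
\[E_x(b)=\Lim\Big\|\sum_{i=1}^lb_ix^{(i)}\Big\|.\]
Suppose that $(x_s)_{s\in\ff\res L}$ generates $E$ and that $\ff$ is very large in $L$. Its \emph{associated map} is $x(M)=x_s$, where $s\in\ff$ is an initial segment of $L(M)$. Initial segments of the sets $L(M(A_{i,l}))$, $i\le l$, form a plegma tuple. Hence $E_x=E$, by Lemma \ref{lim}(a).

Now let $Z$ be a space of functions on a set $I$ in which the unit vectors form a boundedly complete $1$-unconditional basis. The closed balls of $Z$ are compact for pointwise convergence. We call a bounded locally constant map into $Z$ \emph{null} if its $\Lim$ in this topology is $0$.

\begin{lem}\label{disjoint}
If $x$ is a null map into $Z$ and $l\in\nn$, then there are locally constant maps $y^1,\dots,y^l$ with disjoint supports such that $y^i$ is a restriction of $x^{(i)}$ and $\Lim\|x^{(i)}-y^i\|=0$.
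\end{lem}

\begin{proof}
For fixed $u\in Z$ the function $v\mapsto\||u|\wedge|v|\|$ is continuous for pointwise convergence, since $u$ can be approximated by its finite truncations. By Lemma \ref{lim}(c), $\Lim\||x^{(i)}|\wedge|x^{(j)}|\|=0$ for $i\ne j$. Let $y^i$ be the restriction of $x^{(i)}$ to the coordinates at which $i$ is the first index that maximizes $|x^{(j)}|$. Then $|x^{(i)}-y^i|\le\sum_{j\ne i}|x^{(i)}|\wedge|x^{(j)}|$.
\end{proof}

\section{The Banach lattice behind $SM_\xi^w(X)$}\label{s:rep}

Let $D$ be the countable set of non-zero vectors in $c_{00}$ with rational coordinates. Domination between seminorms on $c_{00}$ can be tested on $D$.

\begin{thm}\label{rep}
Let $\Gamma=\{\gamma\in SM_\xi^w(X):\gamma(e_1)=1\}$. There are lattice seminorms $p_b\le\|\cdot\|_1$ on $\ell_1(\Gamma)$, for $b\in D$, such that $p_b(e_\gamma)=\gamma(b)/\|b\|_1$ and such that for every non-zero $c\in\ell_1(\Gamma)$ there is $\gamma\in\Gamma$ with $(p_b(c))_b\sim(p_b(e_\gamma))_b$. In particular,
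$\SM_\xi^w(X)\cong\PP(\ell_1(\Gamma),(p_b)_b)$.
\end{thm}

\begin{proof}
Fix a regular thin family $\ff$ of order $\xi$ and a linear order on $\Gamma$. By (F1) and (F3), each $\gamma\in\Gamma$ is generated by a subordinated weakly null family indexed by $\ff\res L_\gamma$, with $\ff$ very large in $L_\gamma$. Passing to a tail, we may assume that its terms have norm at most $2$. Let $x_\gamma$ be the associated map and $K_\gamma$ the weak closure of its range. Then $K_\gamma$ is weakly compact and contains $0$.

Let $b\in\rr^l$, and let $c$ be supported in a finite set $G=\{\gamma_1<\dots<\gamma_m\}$. Put
\begin{equation}\label{joint}
J_b(c)=\Lim_M\Big\|\sum_{i=1}^l\sum_{j=1}^mb_ic_{\gamma_j}\,x_{\gamma_j}\big(M(A_{(i-1)m+j,\,lm})\big)\Big\|.
\end{equation}
Enlarging $G$ replaces the function $f$ under the limit by some $f^A$. So $J_b(c)$ does not depend on $G$, by Lemma \ref{lim}(b). Thus $J_b$ is a seminorm with $J_b(e_\gamma)=\gamma(b)\le\|b\|_1$, and it extends to $\ell_1(\Gamma)$.

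\medskip\noindent\textbf{Claim 1:} $J_b(c1_H)\le J_b(c)$ for every $H\subseteq\Gamma$.

\begin{proof}[Proof of Claim 1]
We may assume that $c$ is finitely supported and that $G$ meets both $H$ and its complement. The sum in \eqref{joint} has the form $u^A+v^B$ with $A\cap B=\emptyset$, where $u^A$ collects the terms with $\gamma_j\in H$. The map $v$ takes its values in a weakly compact set, and its weak $\Lim$ is $0$. Let $u^*(M)\in B_{X^*}$ be a functional that norms $u(M)$ and depends only on $u(M)$. The duality pairing is separately continuous for the weak$^*$ and the weak topology. By Lemma \ref{lim}(c), $\Lim\langle(u^*)^A,v^B\rangle=0$. Hence
\[J_b(c)\ge\Lim\langle(u^*)^A,u^A+v^B\rangle=\Lim\|u^A\|=J_b(c1_H).\qedhere\]
\end{proof}

\noindent\textbf{Claim 2:} For every non-zero $c\in\ell_1(\Gamma)$ there is $E\in SM_\xi^w(X)$ with $E(b)=J_b(c)$ for all $b\in D$.

\begin{proof}[Proof of Claim 2]
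Let $G_1\subseteq G_2\subseteq\cdots$ be non-empty finite sets whose union is the support of $c$. Let $f_{m,b}$ be the function under the limit in \eqref{joint} for $G_m$ and $c1_{G_m}$. Choose $L$ by Lemma \ref{lim}(d) for all the $f_{m,b}$ with $m\in\nn$ and $b\in D$. Choose increasing maps $\theta_n:G_n\to L$ with $\max\theta_n(G_n)<\min\theta_{n+1}(G_{n+1})$. Finally, choose $N$ such that $\ff$ is very large in $N$ and $N(n)\ge L_\gamma(\theta_n(\gamma))$ for all $n$ and all $\gamma\in G_n$. For $R\in[\nn]^\infty$ set
\[z(R)=\sum_{\gamma\in G_{\min R}}c_\gamma\,x_\gamma\big(\{\theta_n(\gamma):n\in R\}\big).\]

Let $s\in\ff$ be an initial segment of $N(R)$. The term indexed by $\gamma$ is determined by the initial segment $t\in\ff$ of $\{L_\gamma(\theta_n(\gamma)):n\in R\}$. This set lies termwise below $N(R)$. Since $\widehat\ff$ is spreading and $s$ is maximal in it, we get $|t|\le|s|$. So $z(R)$ depends only on $s$, and it defines a family $(z_s)_{s\in\ff\res N}$.

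This family is weakly null, because each summand is and $c$ is summable. Its range lies in $\sum_\gamma c_\gamma K_\gamma$, which is a continuous image of $\prod_\gamma K_\gamma$ and hence is weakly compact. By (F2), on some infinite subset $N(R_0)$ of $N$ the family is subordinated and generates a seminorm $E$.

Let $b\in D\cap\rr^l$ and $m\in\nn$. For $R\in[R_0]^\infty$ with $\min R\ge m$, put $M=\bigcup_{n\in R}\theta_n(G_m)\subseteq L$. If $\gamma$ is the $j$-th element of $G_m$ and $m'=|G_m|$, then
\[\{\theta_n(\gamma):n\in R(A_{i,l})\}=M(A_{(i-1)m'+j,\,lm'}).\]
Therefore
\[\Big|\,\Big\|\sum_{i=1}^lb_iz(R(A_{i,l}))\Big\|-f_{m,b}(M)\Big|\le2\|b\|_1\sum_{\gamma\notin G_m}|c_\gamma|.\]
Letting first $\min R$ and then $m$ tend to infinity, we obtain $E(b)=J_b(c)$. By Claim 1, $E(e_1)\ge\|c\|_\infty>0$.
\end{proof}

Now put $p_b(c)=\sup\{J_b(c'):|c'|\le|c|\}/\|b\|_1$. This is a lattice seminorm, and Claim 1 gives $J_b\le\|b\|_1p_b\le2J_b$. The theorem follows from Claim 2.
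\end{proof}

\section{On spaces with prescribed spreading models}\label{s:real}

In this section we prove the following two theorems.

\begin{thm}\label{main}
For a partially ordered set $P$ the following are equivalent.
\begin{enumerate}
\item[(i)] $P\cong\SM_\xi^w(X)$ for some Banach space $X$ and some countable $\xi\ge1$.
\item[(ii)] $P\cong\PP(V,p)$ for some Banach lattice $V$ and some sequence $p$ of continuous lattice seminorms on $V$.
\item[(iii)] There is a space $X$ with a $1$-unconditional basis, of cardinality at most the continuum, such that $P\cong\SM_\xi^w(X)$ for every countable $\xi\ge1$.
\end{enumerate}
If these hold, there is also a reflexive space $Y$ with $\SM_\xi^w(Y)\cong P^\top$ for every $\xi$.
\end{thm}

\begin{thm}\label{separable}
Let $\A\subseteq[0,1]^\nn$ be a non-empty analytic set. Assume that the barycenter of every Borel probability measure on $\A$ is equivalent to a member of $\A$. Then there are a separable space $X$ and a separable uniformly convex space $Y$ such that, for every countable $\xi\ge1$,
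\[\SM_\xi^w(X)\cong\PP(\A)\qquad\text{and}\qquad\SM_\xi^w(Y)\cong\PP(\A)^\top.\]
\end{thm}

Both theorems come from one construction, for which we need some preparation. Put $\ee_0=1$, $\ee_1=1/16$ and $\ee_{k+1}=\ee_k^2$ for $k\ge1$. For a square summable function $u$ on any set, define
\[\nu_k(u)=\sup\{\langle u,g\rangle:\|g\|_2\le1,\ \|g\|_\infty\le\ee_k\}=\inf\{\ee_k\|u'\|_1+\|u''\|_2:u=u'+u''\}.\]
The two expressions agree by duality, and in the infimum we may require $|u'|,|u''|\le|u|$. The $\nu_k$ are lattice norms, $\nu_0=\|\cdot\|_2$, and $\nu_k(u)\le\min(\|u\|_2,\ee_k\|u\|_1)$.

\begin{lem}\label{block}
Let $u_1,\dots,u_l$ be disjointly supported. Then $\nu_k(\sum_iu_i)^2\ge\sum_i\nu_k(u_i)^2$ for all $k$. Moreover, for $k\ge1$ and $b\in\rr^l$,
\[\nu_k(b)\min_i\|u_i\|_2\le\nu_k\Big(\sum_ib_iu_i\Big)\le\nu_{k-1}(b)\max_i\|u_i\|_2+\|b\|_2\max_i\nu_{k-1}(u_i).\]
\end{lem}

\begin{proof}
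We may assume that the $u_i$ are non-zero and finitely supported. For the first inequality use the functionals $\sum_i\lambda_ig_i$, where $\sum_i\lambda_i^2\le1$ and $g_i$ is an optimal functional for $\nu_k(u_i)$ supported in the support of $u_i$. For the lower estimate use $\sum_i\lambda_iu_i/\|u_i\|_2$, where $(\lambda_i)_i$ is an optimal functional for $\nu_k(b)$ with $\lambda_ib_i\ge0$.

For the upper estimate take optimal decompositions $b=b'+b''$ and $u_i=u_i'+u_i''$ for $\nu_{k-1}$, with the parts dominated by the whole. Then
\[\Big\|\sum_ib_i''u_i\Big\|_2\le\|b''\|_2\max_i\|u_i\|_2,\qquad\Big\|\sum_ib_i'u_i''\Big\|_2\le\|b\|_2\max_i\nu_{k-1}(u_i).\]
Since $\ee_k\le\ee_{k-1}^2$ and $\ee_{k-1}\|u_i'\|_1\le\nu_{k-1}(u_i)\le\|u_i\|_2$, we also have
\[\ee_k\Big\|\sum_ib_i'u_i'\Big\|_1\le\ee_{k-1}\|b'\|_1\max_i\|u_i\|_2.\]
Adding the three estimates completes the proof.
\end{proof}

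Call a positive sequence $g=(g(k))_{k\ge0}$ \emph{slow} if $g(k)/2\le g(k+1)\le2g(k)$ for all $k$. For such $g$ define a norm on $c_{00}$ by
\[F_g(b)=\sum_{k\ge0}4^kg(k)\nu_k(b).\]

\begin{lem}\label{Fg}
For slow $g$ and $h$ we have $F_g\preccurlyeq F_h$ if and only if $g\preccurlyeq h$. Moreover $F_g\preccurlyeq\|\cdot\|_1$ and $F_g(e_1+\dots+e_m)=o(m)$.
\end{lem}

\begin{proof}
Let $b^k$ have $\ee_k^{-2}$ coordinates equal to $\ee_k$ and all others equal to $0$. Then $\nu_j(b^k)=1$ for $j\le k$, and $\nu_j(b^k)\le\ee_j/\ee_k\le16^{k-j}$ for $j>k$. Hence
\[4^kg(k)\le F_g(b^k)\le4^kg(k)\Big(\sum_{j\le k}2^{j-k}+\sum_{j>k}8^{j-k}16^{k-j}\Big)\le3\cdot4^kg(k).\]
This gives the first assertion. The others follow from $4^kg(k)\le8^kg(0)$, from $\sum_k8^k\ee_k<\infty$ and from $\nu_k(e_1+\dots+e_m)\le\min(\sqrt m,\ee_km)$.
\end{proof}

Arbitrary growth rates can be turned into slow ones. Fix pairs $(n_k,r_k)_{k\ge0}$ of integers, with $n_k\ge1$ and $r_k\ge0$, such that $r_0=0$, $|r_{k+1}-r_k|\le1$, $n_{k+1}=n_k$ unless $r_k=0$, and every pair of positive integers occurs. For $a>0$ and $f:\nn\to[0,a]$, the sequence $(a+r_kf(n_k))_k$ is slow and its $k$-th term is at most $2^ka$. For two such pairs $(a,f)$ and $(a',f')$ we have
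\begin{equation}\label{code}
(a+r_kf(n_k))_k\preccurlyeq(a'+r_kf'(n_k))_k\quad\Longleftrightarrow\quad f\preccurlyeq f'.
\end{equation}
For the direct implication, fix $n_k=n$ and let $r_k\to\infty$.

We now describe the construction. Let $\Pi_0,\Pi_1,\dots$ be partitions of a set $I$, each refining the preceding one, and let $q_k$ be a lattice norm on $\ell_1(\Pi_k)$. For $x\in\rr^I$ and $T\subseteq I$ we denote by $Tx$ the restriction of $x$ to $T$, and we put
\[\rho_k(x)=q_k\big((\nu_k(Tx))_{T\in\Pi_k}\big),\qquad\sigma_k(x)=\sum_{T\in\Pi_k}\|Tx\|_2.\]
A sequence $c=(c^k)_k$ of non-zero vectors $c^k\in\ell_1(\Pi_k)^+$ is \emph{coherent} if
\[(c^k_T)^2=\sum_{T'\in\Pi_{k+1},\ T'\subseteq T}(c^{k+1}_{T'})^2\qquad(k\ge0,\ T\in\Pi_k).\]
We then put $g_c(k)=q_k(c^k)$. We call these data a \emph{system} if the following hold.
\begin{enumerate}
\item[(S1)] $\|\cdot\|_\infty\le q_k\le2^k\|\cdot\|_1$.
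\item[(S2)] $q_k\big((\nu_{k-1}(Tx))_{T\in\Pi_k}\big)\le2\rho_{k-1}(x)$ for $k\ge1$ and finitely supported $x$.
\item[(S3)] $g_c$ is slow for every coherent $c$.
\item[(S4)] Some infinite set $I_0\subseteq I$ lies in a single cell of every $\Pi_k$.
\end{enumerate}
The \emph{space of the system} is the space $X$ of all $x\in\rr^I$ for which every $\sigma_k(x)$ is finite and
\[\|x\|=\sum_{k\ge0}\big(4^k\rho_k(x)+2^{-k}\sigma_k(x)\big)<\infty.\]
By (S1) we have $\rho_k\le2^k\sigma_k$, and the $k$-th term for a unit vector is at most $8^k\ee_k+2^{-k}$. By monotone and dominated convergence, the unit vectors form a boundedly complete $1$-unconditional basis of $X$.

Let $\Phi(x)$ be the family of all the numbers $4^k\rho_k(x)$ and $2^{-k}\|Tx\|_2$, for $k\ge0$ and $T\in\Pi_k$. We view it as a vector of a space $\ell_1(\Omega)$. Its coordinates are lattice seminorms of $x$, and $\|\Phi(x)\|_1=\|x\|$. In particular $\Phi$ is $1$-Lipschitz.

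\begin{prop}\label{models}
Let $x$ be a null map into $X$ with $\Lim\|x\|>0$. Let $\phi\in\ell_1(\Omega)$ be the pointwise $\Lim$ of $\Phi(x)$, and let $\eta=\Lim\|\Phi(x)-\phi\|_1$.
\begin{enumerate}
\item[(a)] If $\eta>0$, then $E_x\sim\|\cdot\|_1$.
\item[(b)] If $\eta=0$, then $c^k_T=\Lim\|Tx\|_2$ defines a coherent $c$, and $E_x\sim F_{g_c}$.
\item[(c)] If the range of $x$ is relatively weakly compact, then $\eta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $b\in\rr^l$, let $y^1,\dots,y^l$ be given by Lemma \ref{disjoint}, and put $y=\sum_ib_iy^i$. Then $E_x(b)=\Lim\|y\|$.

(a) The map $\Psi=(\Phi(x)-\phi)^+$ is null in $\ell_1(\Omega)$. Since $(\phi-\Phi(x))^+\le\phi$, we have $\Lim\|(\phi-\Phi(x))^+\|_1=0$, and so $\Lim\|\Psi\|_1=\eta$. The $y^i$ are disjoint, so $\Phi(y)\ge\max_i|b_i|\Phi(y^i)$ pointwise. Applying Lemma \ref{disjoint} to $\Psi$, we get
\[E_x(b)\ge\Lim\big\|\max_i|b_i|\Psi^{(i)}\big\|_1=\eta\|b\|_1.\]
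The upper estimate is the triangle inequality.

(b) For each $k$, the vector $(\|Tx\|_2)_{T\in\Pi_k}$ converges to $c^k$ along $\Lim$ in the norm of $\ell_1(\Pi_k)$. This gives the identities required for coherence. If some $c^k$ were zero, all would be. Then $\phi=0$ by (S1), and $\Lim\|x\|=\eta=0$, a contradiction. So $c$ is coherent. Write $g=g_c$.

For $k\ge1$ the vector $(\nu_{k-1}(Tx))_{T\in\Pi_k}$ is dominated by $(\|Tx\|_2)_{T\in\Pi_k}$. So it also converges in $\ell_1(\Pi_k)$, to some $d^k$, and $q_k(d^k)\le2\Lim\rho_{k-1}(x)$ by (S2). The limits $c^k$ and $d^k$ do not change if $x$ is replaced by any $y^i$. Applying Lemma \ref{block} in each cell, we obtain for $k\ge1$
\[g(k)\nu_k(b)\le\Lim\rho_k(y)\le g(k)\nu_{k-1}(b)+2\|b\|_2\Lim\rho_{k-1}(x).\]
In the same way, $\Lim\rho_0(y)=g(0)\|b\|_2$ and $\Lim\sigma_k(y)=\|b\|_2\Lim\sigma_k(x)$ for all $k$.

The part of $\|y\|$ that comes from the indices $k>k_0$ has $\Lim$ at most $\|b\|_1$ times the corresponding tail of $\phi$, because $\eta=0$. So $\Lim$ commutes with the sum over $k$. Since $g$ is slow, we conclude that
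\[F_g(b)\le E_x(b)\le9F_g(b)+9\|b\|_2\Lim\|x\|.\]
As $F_g(b)\ge g(0)\|b\|_2$, this proves (b).

(c) The space $X$ embeds linearly and isometrically in the $\ell_1$-sum of its completions under the coordinates of $\Phi$. A relatively weakly compact subset of an $\ell_1$-sum has uniformly small tails, since otherwise a gliding hump argument finds in it a sequence equivalent to the basis of $\ell_1$. So the range of $\Phi(x)$ is relatively compact in norm, and $\eta=0$.
\end{proof}

Call a coherent $c$ \emph{attained} if there are disjointly supported $x_n\ge0$ in $X$ such that $\Phi(x_n)$ converges in $\ell_1(\Omega)$ and $\|Tx_n\|_2\to c^k_T$ for all $k$ and $T\in\Pi_k$. Let $X^{(2)}$ be the $2$-convexification of $X$, whose norm is $\|x^2\|^{1/2}$.

\begin{prop}\label{posets}
Suppose that for every coherent $c$ there is an attained $c'$ with $g_c\sim g_{c'}$. Let $P=\PP(\{g_c:c\text{ coherent}\})$. Then $X^{(2)}$ is reflexive and, for every $\xi$,
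\[\SM_\xi^w(X)\cong P\qquad\text{and}\qquad\SM_\xi^w(X^{(2)})\cong P^\top.\]
\end{prop}

\begin{proof}
By Proposition \ref{models}(b) and (c), every member of $SM_\xi^w(X)$ is equivalent to some $F_{g_c}$. Conversely, let $(x_n)_n$ witness that $c$ is attained. Every subsequence has a further subsequence that generates a spreading model. Its associated map has $\eta=0$, so the model is equivalent to $F_{g_c}$. By Lemma \ref{Fg}, $0$ lies in the closed convex hull of every subsequence, so $(x_n)_n$ is weakly null. Thus $F_{g_c}$ occurs, up to equivalence, at order $1$ and hence at every order. Lemma \ref{Fg} now gives $\SM_\xi^w(X)\cong P$.

The basis of $X^{(2)}$ is unconditional and boundedly complete, and disjoint vectors satisfy an upper $\ell_2$-estimate. By James's theorem, $X^{(2)}$ is reflexive. If $x$ is a null map into $X^{(2)}$, then $x^2$ is a null map into $X$, and Lemma \ref{disjoint} gives $E_x(b)^2=E_{x^2}(b^2)$. By Proposition \ref{models}, every member of $SM_\xi^w(X^{(2)})$ is equivalent to $\|b\|_2$ or to some $F_{g_c}(b^2)^{1/2}$.

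The latter norms all occur, by the weakly null sequences $(\sqrt{x_n})_n$. To obtain $\|b\|_2$, place disjoint copies $u_k$ of the vectors $b^k$ from the proof of Lemma \ref{Fg} in the set $I_0$. Then $\|u_k\|\ge4^k$, while $\sigma_j(u_k)=1$ for all $j$. So $x_k=u_k/\|u_k\|$ has $\phi=0$ and $\eta=1$, and a subsequence of $(\sqrt{x_k})_k$ generates a norm equivalent to $\|b\|_2$. By Lemma \ref{Fg} this norm strictly dominates all the others, which are ordered as $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{rep}. Assume (ii). Multiplying each $p_n$ by a positive constant, we may assume that $p_n\le\|\cdot\|$. Let $\Gamma\subseteq V$ contain one positive normalized vector from each class; there are at most continuum many. For $c\in\ell_1(\Gamma)$ put $p_n'(c)=p_n(\sum_\gamma|c_\gamma|\gamma)$. These are lattice seminorms, $p_n'\le\|\cdot\|_1$, and $\PP(\ell_1(\Gamma),p')\cong P$.

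Let $I=\Gamma\times\nn$. For every $k$, let $\Pi_k$ consist of the columns $\{\gamma\}\times\nn$, and let
\[q_k(c)=\|c\|_1+r_kp'_{n_k}(c).\]
For each non-zero $c$ the sequence $(q_k(c))_k$ is slow, so (S1)--(S4) hold. The coherent sequences are the constant sequences given by the non-zero $c\in\ell_1(\Gamma)^+$. Each is attained, by $x_n=\sum_\gamma c_\gamma e_{(\gamma,n)}$. By \eqref{code}, the sequences $g_c$ are ordered as $P$. Proposition \ref{posets} gives (iii) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separable}]
Let $\tau\mapsto f_\tau$ be a continuous map from $\Sigma=\nn^\nn$ onto $\A$, and put $h_k(\tau)=1+r_kf_\tau(n_k)$. Choose partitions $\Pi_k$ of $\Sigma$, each refining the preceding one, into cylinders of length at least $k$ on which $h_k$ oscillates by at most $1$. For $T\in\Pi_k$ let $w_k(T)=\inf_Th_k$, so that $w_k(T)\le h_k\le2w_k(T)$ on $T$. Since $(h_k(\tau))_k$ is slow,
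\begin{equation}\label{w}
w_k(T)/4\le w_{k+1}(T')\le4w_k(T)\qquad(T'\in\Pi_{k+1},\ T'\subseteq T).
\end{equation}

Let $\Sigma_0$ be a countable dense subset of $\Sigma$ and $I=\Sigma_0\times\nn$. We regard the $\Pi_k$ as partitions of $I$ through the first coordinate, and we put
\[q_k(c)=\Big(\sum_{T\in\Pi_k}w_k(T)c_T^2\Big)^{1/2}.\]
Conditions (S1) and (S4) are clear, and (S3) follows from \eqref{w}. Condition (S2) follows from \eqref{w} and the first inequality of Lemma \ref{block}. The space $X$ of this system is separable.

Every decreasing sequence of cells $T_k\in\Pi_k$ shrinks to a point of $\Sigma$. So a coherent $c$ determines a non-zero finite Borel measure $\mu$ on $\Sigma$ with $\mu(T)=(c^k_T)^2$. Let $f_\mu=\mu(\Sigma)^{-1}\int f_\tau\,d\mu(\tau)$. Then
\[g_c(k)^2\le\int h_k\,d\mu=\mu(\Sigma)\big(1+r_kf_\mu(n_k)\big)\le2g_c(k)^2.\]
By \eqref{code}, the sequences $g_c$ are ordered as the barycenters $f_\mu$. By hypothesis these give the same classes as the Dirac measures, namely $\PP(\A)$.

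The Dirac measure at $\tau$ is attained. Indeed, let $\tau_n\in\Sigma_0$ lie in the cell of $\Pi_n$ that contains $\tau$, and let $x_n=e_{(\tau_n,n)}$. The coordinates of $\Phi(x_n)$ of level $k$ do not depend on $n\ge k$, and those of level $k>n$ add up to at most $\sum_{k>n}(8^k\ee_k+2^{-k})$. Hence Proposition \ref{posets} applies.

Finally, for disjoint $x_1,\dots,x_m\in X$, Lemma \ref{block} gives $\Phi(\sum_ix_i)\ge(\sum_i\Phi(x_i)^2)^{1/2}$ pointwise. By Minkowski's inequality, $X$ satisfies a lower $\ell_2$-estimate. So $X^{(2)}$ satisfies an upper $\ell_2$-estimate and a lower $\ell_4$-estimate. It therefore has an equivalent uniformly convex norm \cite[Section 1.f]{LTz}, and we take this renorming as $Y$.
\end{proof}

\section{From one increasing sequence to universality}\label{s:univ}

Let $\mathbb G=\PP([0,1]^\nn)$. This is a semi-lattice whose join is the pointwise maximum. It contains $\mathcal P(\nn)/\mathrm{fin}$, through the functions $n\mapsto(1_A(n)+1/n)/2$.

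In $\PP(V,p)$ the join of the classes of $v$ and $w$ is the class of $|v|+|w|$, and $p_n(|v|+|w|)$ is within a factor $2$ of $\max(p_n(v),p_n(w))$. So, after normalizing, every set of growth rates is a sub-semi-lattice of $\mathbb G$.

\begin{thm}\label{universal}
If $\SM_\xi^w(X)$ has an infinite increasing sequence, then it contains a sub-semi-lattice isomorphic to $\mathbb G$. Consequently it contains a copy of $\SM_\zeta^w(Y)$ for every Banach space $Y$ and every countable $\zeta\ge1$.
\end{thm}

\begin{proof}
By Theorem \ref{rep} we may work in $\PP(V,p)$, with $p_n\le\|\cdot\|$. Let $v_0,v_1,\dots$ be positive normalized vectors with increasing classes. Dropping the first one if necessary, we may assume that $p_n(v_0)>0$ for some $n$. We choose inductively $\delta_k>0$ and $m_k\in\nn$ such that, with $\pi_k=\delta_kp_{m_k}(v_k)$,
\[\delta_k(1+r_k)\le2^{-k}\min(1,\pi_0,\dots,\pi_{k-1}),\qquad\pi_k>\sum_{j<k}\delta_j(1+r_j)p_{m_k}(v_j).\]
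Here $\delta_k$ is chosen first. For $k\ge1$, the last sum is bounded by a multiple of $p_{m_k}(v_{k-1})$ that does not depend on $m_k$. Since $v_k\not\preccurlyeq v_{k-1}$, a suitable $m_k$ exists.

For $f\in[0,1]^\nn$ put $\tilde f(k)=1+r_kf(n_k)$ and $v_f=\sum_k\delta_k\tilde f(k)v_k$. The two conditions above give
\[\tilde f(k)\pi_k\le p_{m_k}(v_f)\le3\tilde f(k)\pi_k.\]
So $v_f\preccurlyeq v_g$ implies $\tilde f\preccurlyeq\tilde g$, and hence $f\preccurlyeq g$ by \eqref{code}. Conversely, if $f\le Cg$ with $C\ge1$, then $0\le v_f\le Cv_g$, and so $v_f\preccurlyeq v_g$. Finally, $v_f\vee v_g\le v_{\max(f,g)}\le v_f+v_g$, so joins are preserved. The last assertion follows from Theorem \ref{rep} applied to $Y$.
\end{proof}

\section{On the sets without infinite increasing sequences}\label{s:tame}

We turn to the other side of the dichotomy. We will use repeatedly that, in a partially ordered set without infinite increasing sequences, every non-empty directed subset has a greatest element.

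\begin{defn}
A non-empty set $\A\subseteq[0,1]^\nn$ is \emph{uniform} if the following hold.
\begin{enumerate}
\item[(U1)] For all $f,g\in\A$, the function $\max(f,g)$ is equivalent to a member of $\A$.
\item[(U2)] For every $g\in\A$ there is $C_g$ such that $f\le C_gg$ for all $f\in\A$ with $f\preccurlyeq g$.
\end{enumerate}
\end{defn}

\begin{thm}\label{tame}
Let $P$ be a semi-lattice without infinite increasing sequences, and let $\xi\ge1$ be countable. Then $P\cong\SM_\xi^w(X)$ for some Banach space $X$ if and only if $P\cong\PP(\A)$ for some uniform set $\A$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $P\cong\PP(\A)$ for some analytic uniform set $\A$.
\item[(ii)] $P^\top\cong\SM_\xi^w(Y)$ for some separable uniformly convex space $Y$.
\item[(iii)] $P^\top\cong\SM_\xi^w(Y)$ for some space $Y$ with separable dual.
\end{enumerate}
If these hold, then $P\cong\SM_\xi^w(X)$ for some separable space $X$.
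\end{thm}

The proof needs two lemmas. The first is in the spirit of the uniform domination arguments of \cite{Sa,DOS}.

\begin{lem}\label{unif}
Suppose that $\PP(V,p)$ has no infinite increasing sequence. Then for every non-zero $w\in V$ there is $C$ such that $p_n(v)\le C\|v\|p_n(w)$ for all $n$ and all $v\preccurlyeq w$.
\end{lem}

\begin{proof}
The vectors $v\preccurlyeq w$, together with $0$, form an ideal $W_0$ of $V$. Let $W$ be its closure. The classes of the non-zero vectors of $W$ form a directed set, so one of them, that of $w^*$, is greatest. By the uniform boundedness principle there is $C$ with $p_n(v)\le C\|v\|p_n(w^*)$ for all $n$ and all $v\in W$. Choose $u\in W_0$ with $C\|w^*-u\|\le1/2$. Then $p_n(w^*)\le p_n(u)+p_n(w^*)/2$ for all $n$. Hence $w^*\preccurlyeq w$, and the lemma follows.
\end{proof}

\begin{lem}\label{bary}
Let $\A$ be uniform, and suppose that $\PP(\A)$ has no infinite increasing sequence. Then the barycenter $f_\mu$ of every Borel probability measure $\mu$ on $\A$ is equivalent to a member of $\A$.
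\end{lem}

\begin{proof}
For a non-empty $S\subseteq\A$, let $g_S\in\A$ represent the greatest class among the finite joins of members of $S$. By (U2), a fixed multiple of $g_S$ bounds every member of $S$, and hence every member of its closure. So $g_S\sim g_{S'}$ whenever $S'$ is dense in $S$.

Let $S$ be the support of $\mu$ in $\A$. Then $f_\mu\preccurlyeq g_S$. Let $f_1,f_2,\dots$ be independent random points with law $\mu$. Almost surely they form a dense subset of $S$. So almost surely there are integers $m$ and $C$ with $g_S\le C\max_{j\le m}f_j$. For some fixed $m$ and $C$ this event has probability $\delta>0$. Taking expectations in each coordinate, we get $\delta g_S\le Cmf_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Let $X$ be a space such that $\SM_\xi^w(X)$ has no infinite increasing sequence. In the notation of Theorem \ref{rep}, put
\[\A_X=\big\{(\gamma(b)/\|b\|_1)_{b\in D}:\gamma\in\Gamma\big\}\subseteq[0,1]^D.\]
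Then $\PP(\A_X)\cong\SM_\xi^w(X)$. Theorem \ref{rep} gives (U1), and Lemma \ref{unif} applied to the vectors $e_\gamma$ gives (U2).

Conversely, let $\A$ be uniform with $\PP(\A)\cong P$. On $V=\ell_1(\A)$ put $p_n(c)=\sum_f|c_f|f(n)$. By Lemma \ref{bary}, $\PP(V,p)\cong\PP(\A)$, and Theorem \ref{main} applies. This proves the first assertion.

By Lemma \ref{bary} and Theorem \ref{separable}, (i) implies both (ii) and the last assertion. Clearly (ii) implies (iii).

Assume (iii). As in \cite{Do} and \cite[Section 6]{ST}, the set $\A_Y$ is analytic. Indeed, fix $\ff$ of order $\xi$ and a countable dense subset $Q$ of $Y^*$. Consider the triples $(L,(y_t)_t,f)$ in $[\nn]^\infty\times Y^{\widehat\ff}\times[0,1]^D$ with the following properties.
\begin{enumerate}
\item[(a)] The family $(y_t)_t$ is bounded, $y_\emptyset=0$, and $t\mapsto y^*(y_t)$ is continuous on $\widehat\ff\res L$ for every $y^*\in Q$.
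\item[(b)] $f(e_1)=1$ and, for every $b\in D$, the numbers $\|\sum_ib_iy_{s_i}\|$ tend to $f(b)\|b\|_1$ along the plegma tuples in $\ff\res L$.
\end{enumerate}
These triples form a Borel set, and by (F3) its projection on the last coordinate is $\A_Y$. Now remove from $\A_Y$ its greatest class, which is a relatively Borel subset. The remaining set $\A$ is analytic, it satisfies (U2), and $\PP(\A)\cong P$. It satisfies (U1) because $P$ is closed under the joins of $P^\top$.
\end{proof}

If $P$ is countable, then the indicator functions of the sets $\{z\in P:x\not\le z\}$, for $x\in P$, form a countable uniform set that presents $P$. So Theorem \ref{tame} contains the theorem of Leung and Tang. Convex geometry supplies uncountable examples.

\begin{cor}
Let $K$ be a non-empty compact convex metrizable set. Let $P$ be the set of the faces of $K$ that are generated by a point, ordered by inclusion. Then $P$ is isomorphic to $\SM_\xi^w(X)$, and $P^\top$ to $\SM_\xi^w(Y)$, for every $\xi$, where $X$ is a separable space and $Y$ is a separable uniformly convex space. If $K$ is finite dimensional, then $P$ consists of all the non-empty faces of $K$.
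\end{cor}

\begin{proof}
Let $(h_n)_n$ be dense in the set of continuous affine maps from $K$ to $[0,1]$, and put $f_x=(h_n(x))_n$. The set $\A=\{f_x:x\in K\}$ is compact and convex, so it contains its barycenters. For $C>1$, the Hahn--Banach theorem shows that $f_x\le Cf_y$ if and only if $(Cy-x)/(C-1)\in K$. So $f_x\preccurlyeq f_y$ if and only if $x$ lies in the face generated by $y$, and Theorem \ref{separable} applies. In finite dimensions, a non-empty face is generated by any point of its relative interior.
\end{proof}

If $K$ is a disc, then $Y$ is a separable uniformly convex space with continuum many spreading models, in which every chain has at most three elements. If $K$ is the set of positive semidefinite $n\times n$ matrices of trace one, then the spreading models of $X$ are ordered as the non-zero subspaces of $\rr^n$. Finally, Theorem \ref{separable} with $\A=[0,1]^\nn$ shows that the universal structure $\mathbb G$ of Theorem \ref{universal} itself occurs in a separable space.

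\end{document}
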